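\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FB}{F^{\mathrm{B}}}

\title{Combining exchangeable p-values:\\ sharper rules and admissibility}
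\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repeating a randomized test on one dataset produces exchangeable p-values. Gasparin, Wang and Ramdas combine them by calibrating each to an e-value and applying the exchangeable Markov inequality, and they ask whether the resulting rules can be improved. We answer this question. We prove a deterministic strengthening of that inequality, with the same assumptions and the same bound but a larger monotone rejection region. It strictly improves their Hommel, arithmetic, geometric and harmonic rules for every number $K\ge3$ of p-values. For a stream of p-values, their rule built from an admissible calibrator is admissible if and only if the calibrator is integer-valued. For fixed $K$, their R\"uger rule of order $k$ is admissible if and only if $k$ divides $K$ or $k=2$; in particular, their version of ``twice the median'' cannot be improved. When randomization is allowed, the ballot theorem turns the inequality into an identity and gives an admissible sequential rule for every admissible calibrator.
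\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Many statistical analyses end with several dependent p-values for one hypothesis, which have to be summarized by a single p-value. Rules that are valid under any dependence can be built from order statistics \citep{ruger1978,hommel1983} or from averages \citep{ruschendorf1982,vovk2020}, and their admissibility is studied by \citet{vovk2022}. When the p-values come from repeated sample splitting \citep{meinshausen2009,diciccio2020}, more is known: they are exchangeable. This does not lower the constant in ``twice the average'' \citep{choi2023}, so any gain has to come from somewhere else.

\citet{gwr2025}, henceforth GWR, found such a gain by reading the p-values in order. Their main theorem says that, for a calibrator $f$ and exchangeable p-values $P_1,\dots,P_K$,
\begin{equation}\label{eq:gwr}
\pr\left(\exists k\le K:\ \frac1k\sum_{i=1}^k f\left(\frac{P_i}{\alpha}\right)\ge1\right)\le\alpha .
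\end{equation}
It rests on the exchangeable Markov inequality \citep{manole2023,ramdas2023}. GWR show that \eqref{eq:gwr} can hold with equality. They leave open whether their rules, and the inequality behind them, can be improved. The rules are presented in \citet[Section 12.3]{ramdaswang} and used by \citet{cella2026}, and we know of no later improvement under the same assumptions. The admissibility results of \citet{ming2026} concern independent e-values, which is a different model.

Our main result, Theorem~\ref{th:main}, enlarges the event in \eqref{eq:gwr} without changing the assumptions or the bound. It uses no randomization, and the resulting rules remain monotone, homogeneous and valid under sequential monitoring. As a simple consequence, for $K\ge3$ the exchangeable ``twice the average'' rule can be replaced by its minimum with
\[
\max\left\{\frac{2p_1+4p_2}{3},\ \frac{2p_1+p_2}{2}\right\}.
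\]
For the p-values $(0.04,\,0.016,\,0.5)$, this lowers the combined p-value from $0.056$ to $0.048$. We also determine when no improvement exists. For a stream of p-values, this happens exactly when $f$ is integer-valued (Theorem~\ref{th:stream}). For fixed $K\ge3$, we decide admissibility for each of the five families of exchangeable rules in the main text of GWR.

On the technical side, the slack in the exchangeable Markov inequality is measured exactly by the ballot theorem of \citet{takacs1967}; see also \citet{kallenberg1999}. That identity is classical. Our randomized inequality (Proposition~\ref{prop:ballot}) is a direct consequence of it, and we claim only its use for merging and the optimality results that follow. The main new step is to spend part of the slack without randomization and without losing monotonicity. For this we combine the cycle lemma \citep{dvoretzky1947,spitzer1956} with a backward stopping time, a device that also underlies the exchangeable Markov inequality. Our admissibility proofs for fixed $K$ use the duality method of \citet{vovk2022}.

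\paragraph{Outline and overview of results.}
Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:general} states the general results. Sections~\ref{sec:ruger}--\ref{sec:means} apply them to R\"uger's rule, Hommel's rule and three means, as previewed in Table~\ref{tab:1}. Section~\ref{sec:summary} says what remains open. Proofs are in Appendix~\ref{sec:proofs}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{l|c|c}
Rule & Is the rule of GWR admissible? & Randomized sequential rule (new)\\ \hline
R\"uger, order $k$ & if and only if $k\mid K$ or $k=2$ & $\frac Kk\bigwedge_{\ell\le K}p^{\ell}_{(\lceil \ell v_\ell k/K\rceil)}$\\
Hommel & no, for every $K\ge3$ & see \eqref{eq:FB}\\
Arithmetic mean & no, for every $K\ge3$ & $\bigwedge_{\ell\le K}\frac{2}{2-v_\ell}\mathsf A_\ell$\\
Geometric mean & no, for every $K\ge3$ & $\bigwedge_{\ell\le K}e^{v_\ell}\mathsf G_\ell$\\
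Harmonic mean & no, for every $K\ge3$ & $\bigwedge_{\ell\le K}(T_Kv_\ell+1)\mathsf H_\ell$
\end{tabular}
\caption{Each ``no'' comes with an explicit deterministic improvement. Here $\mathsf A_\ell,\mathsf G_\ell,\mathsf H_\ell$ and $p^\ell_{(j)}$ are the three means and the $j$-th smallest value of $p_1,\dots,p_\ell$, and $T_K=\log K+\log\log K+1$. The weights are $v_\ell=(\ell-1+U)/\ell$, with a single uniform variable $U$. Setting $v_\ell=1$ gives the exchangeable rules tabulated by GWR.}
\label{tab:1}
\end{table}

\section{Setup and notation}\label{sec:setup}

Let $\mathcal U^K$ be the set of random vectors with $K$ uniform marginals on $[0,1]$. The variable $U$ is always uniform on $[0,1]$ and independent of everything else. We write $\wedge$ and $\vee$ for minimum and maximum, $t_+=t\vee0$, and $\bp_k=(p_1,\dots,p_k)$. Monotonicity is meant in the weak, coordinatewise sense.

A \emph{calibrator} is a decreasing function $f:[0,\infty)\to[0,\infty]$ that vanishes on $(1,\infty)$ and has $\int_0^1f\le1$. We take every calibrator to be left-continuous with $f(0)=\infty$. Nothing is lost, since this modification only increases $f$ and keeps its integral. A calibrator is then \emph{admissible} when $\int_0^1f=1$. We write $f(\bp/\alpha)$ for the vector with entries $f(p_i/\alpha)$. If $\bP\in\mathcal U^K$, each entry of $f(\bP/\alpha)$ has mean $\alpha\int_0^1f\le\alpha$.

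\begin{definition}
An increasing Borel function $F:[0,1]^K\to[0,1]$ is an \emph{ex-p-merging function} if $\pr(F(\bP)\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$ and all exchangeable $\bP\in\mathcal U^K$. It is \emph{homogeneous} if $F(\gamma\bp)=\gamma F(\bp)$ whenever $\gamma\in(0,1]$ and $F(\bp)<1$. A sequence $(F_K)_{K\ge1}$ of increasing Borel functions $F_K:[0,1]^K\to[0,1]$ is a \emph{sequential rule} if
\[
\pr\big(\exists K\ge1: F_K(\bP_K)\le\alpha\big)\le\alpha
\]
for all $\alpha\in(0,1)$ and all infinite exchangeable sequences of uniform variables. The \emph{randomized} versions have a further argument $u\in[0,1]$, are increasing in it, and are evaluated at $u=U$.
\end{definition}

A rule $G$ \emph{dominates} $F$ if $G\le F$ everywhere (for every $K$, in the sequential case), and \emph{strictly} if also $G\ne F$. A rule is \emph{admissible} if no rule of the same kind strictly dominates it.

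Given a calibrator $f$ and a closed increasing set $\mathcal C\subseteq[0,\infty)^K$, put
\[
F_{\mathcal C}(\bp)=\inf\{\alpha\in(0,1):f(\bp/\alpha)\in\mathcal C\},\qquad \bp\in(0,1]^K,
\]
with $\inf\varnothing=1$, and put $F_{\mathcal C}(\bp)=0$ if some $p_i=0$. This function is increasing and homogeneous. Since $f$ is left-continuous and $\mathcal C$ is closed,
\begin{equation}\label{eq:region}
F_{\mathcal C}(\bp)\le\alpha\iff f(\bp/\alpha)\in\mathcal C,\qquad \alpha\in(0,1),\ \bp\in(0,1]^K.
\end{equation}

For $\bx\in[0,\infty)^K$, let $S_k=x_1+\dots+x_k$, and call $D_k=k-S_k$ the \emph{deficit} at time $k$. The rule of GWR is
\[
F_K=F_{\cA_K},\qquad \cA_K=\Big\{\bx:\min_{k\le K}D_k\le0\Big\}.
\]
Their Theorems 3.2, 3.4 and 3.10 show that $F_K$ is an ex-p-merging function and that $(F_K)$ is a sequential rule. Our basic tool is the quantity
\[
M(\bx)=\Big(\min_{k\le K}D_k\Big)_+ ,
\]
which lies in $[0,1]$ because $D_1\le1$.

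\begin{lemma}[A case of \citealp{takacs1967}, Theorem 1]\label{lem:ballot}
The values of $M$ at the $K$ cyclic shifts of $\bx\in[0,\infty)^K$ add up to $(K-S_K)_+$. Hence, for an exchangeable random vector $\bX$ in $[0,\infty)^K$ with average $\bar X_K$,
\begin{equation}\label{eq:M}
1-\Ev[M(\bX)]=\Ev[\bar X_K\wedge1]\le\Ev[X_1].
\end{equation}
\end{lemma}

The exchangeable Markov inequality $\pr(\bX\in\cA_K)\le\Ev[X_1]$ follows from \eqref{eq:M} by rounding $M$ up to $\ind\{M>0\}=\ind\{\bx\notin\cA_K\}$. Apart from the truncation at $1$, this rounding is its only loss.

\section{General results on merging exchangeable p-values}\label{sec:general}

\subsection{A larger deterministic rejection region}

Fix an integer $r\ge1$; the default choice is $r=1$. For $r<k\le K$, define
\begin{align*}
\widehat S_k&=S_r+(k-r)\max_{r<j\le k}\frac{x_{r+1}+\dots+x_j}{j-r},\\
m_k&=\min\{D_1,\dots,D_r,\ D_k,\dots,D_K\},\\
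L_k&=\sum_{i=r+1}^k\big(m_k\wedge(D_r+1-x_i)\big)_+ .
\end{align*}
Thus $\widehat S_k\ge S_k$ is the sum that would be reached at time $k$ if the best running average after time $r$ were kept up. The quantity $L_k$ decides when this extrapolation may be used. Set
\begin{equation}\label{eq:E}
\cE^r_K=\cA_K\cup\bigcup_{k=r+1}^K\big\{\bx:\ \widehat S_k\ge k\text{ and }L_k\le1\big\}.
\end{equation}
Membership can be checked in $O(K^2)$ operations. A simple sufficient condition for $L_k\le1$ is $(k-r)m_k\le1$.

\begin{theorem}[Improved exchangeable Markov inequality]\label{th:main}
For all $r,K\ge1$, the set $\cE^r_K\supseteq\cA_K$ is closed and increasing, and every exchangeable random vector $\bX$ in $[0,\infty)^K$ satisfies
\[
\pr(\bX\in\cE^r_K)\le\Ev[\bar X_K\wedge1]\le\Ev[X_1].
\]
\end{theorem}

The term $k=3$, with $r=1$, already gives a simple improvement.

\begin{corollary}\label{co:two}
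For $K\ge3$, the set $\cE^1_K$ contains every $\bx\in[0,\infty)^K$ with
\begin{equation}\label{eq:two}
x_1+2x_2\ge3\quad\text{and}\quad 2x_1+x_2\ge2 .
\end{equation}
\end{corollary}

For instance, let $\bX$ be a uniformly random ordering of $(1/3,1/3,4/3)$. Then $\pr(\bX\in\cA_3)=1/3$, whereas $\pr(\bX\in\cE^1_3)=2/3=\Ev[X_1]$.

\begin{remark}
For $K=2$, no larger increasing set obeys the bound $\Ev[X_1]$. Suppose that such a set contains $(x_1,x_2)\notin\cA_2$. If $x_2\ge1$, it contains both orderings of this pair, whose mean is below $1$. If $x_2<1$, it contains the constant pair with entries $x_1\vee x_2<1$. In both cases the bound fails.
\end{remark}

We now return to p-values and write $F^{[r]}_K=F_{\cE^r_K}$.

\begin{theorem}\label{th:merge}
For every calibrator $f$ and every $r\ge1$, the function $F^{[r]}_K$ is a homogeneous ex-p-merging function that dominates $F_K$, and $(F^{[r]}_K)_{K\ge1}$ is a sequential rule. If $f(0+)>1$, the domination is strict
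\begin{enumerate}
\item[(a)] for $r=1$ and every $K\ge3$, when $f$ is continuous on $(0,\infty)$;
\item[(b)] for some $r$ and all large $K$, when $f$ takes a non-integer value on $(0,1]$.
\end{enumerate}
\end{theorem}

\subsection{Randomized rules from the ballot theorem}

With one uniform variable, $M$ can be rounded without bias.

\begin{proposition}\label{prop:ballot}
Every exchangeable random vector $\bX$ in $[0,\infty)^K$ satisfies
\[
\pr\left(\exists k\le K:\ \sum_{i=1}^kX_i\ge k-1+U\right)=\Ev[\bar X_K\wedge1].
\]
\end{proposition}

Let $\cA_K(u)=\{\bx:\min_{k\le K}D_k\le1-u\}$ and define the \emph{ballot rule} $\FB_K(\bp,u)=F_{\cA_K(u)}(\bp)$. For $\bp\in(0,1]^K$, this is
\begin{equation}\label{eq:FB}
\FB_K(\bp,u)=\inf\left\{\alpha\in(0,1):\ \sum_{i=1}^kf\left(\frac{p_i}{\alpha}\right)\ge k-1+u\text{ for some }k\le K\right\}.
\end{equation}
By \eqref{eq:region} and Proposition~\ref{prop:ballot}, it is a randomized ex-p-merging function. Its rejection events increase with $K$, so $(\FB_K)$ is a randomized sequential rule. It dominates $F_K=\FB_K(\cdot,1)$. It also dominates the rule in Appendix B of GWR, which is based on an inequality of \citet{ramdas2023} and lowers the threshold only at $k=1$.

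Against an exchangeable alternative, the ballot rule has the same power $\Ev[\bar X_K\wedge1]$ as the test $\bar X_K\ge U$ in Section 3.4 of GWR, where $\bX=f(\bP/\alpha)$. Its advantage over that test is that it can be monitored as the p-values arrive and never loses a rejection made by $F_K$. The next result shows that tests of this form match the power of any other rule.

\begin{theorem}\label{th:complete}
Let $G$ be an ex-p-merging function, randomized or not, and let $\alpha\in(0,1)$. There is a decreasing function $g:[0,1]\to[0,\infty]$ with $\int_0^1g\le\alpha$ such that the level-$\alpha$ test
\[
\text{reject if }\ \sum_{i=1}^kg(P_i)\ge k-1+U\ \text{ for some }k\le K
\]
is at least as powerful as the test $G\le\alpha$ against every exchangeable distribution on $[0,1]^K$.
\end{theorem}

Here $g$ plays the role of $f(\cdot/\alpha)$, but it is not required to vanish above $\alpha$.

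\subsection{Admissibility}

For a stream of p-values, the question of GWR has a complete answer.

\begin{theorem}\label{th:stream}
Let $f$ be an admissible calibrator.
\begin{enumerate}
\item[(i)] The randomized sequential rule $(\FB_K)$ is admissible. For independent uniform p-values, it eventually rejects at level $\alpha$ with probability exactly $\alpha$.
\item[(ii)] The sequential rule $(F_K)$ is admissible if and only if $f$ is integer-valued on $(0,1]$. In that case $F_K=\FB_K(\cdot,u)$ for all $u>0$. Otherwise $(F_K)$ is strictly dominated by $(F^{[r]}_K)$ for some $r$.
\end{enumerate}
\end{theorem}

The integer-valued admissible calibrators are the functions $f(p)=\#\{j:p\le w_j\}$, $p>0$, with weights $w_1\ge w_2\ge\dots\ge0$ that sum to one. By part (i), their rules cannot be improved even by randomization. There is a counterpart for a fixed number of p-values.

\begin{theorem}\label{th:fixed}
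Let $f$ be an admissible calibrator with $f\le K$ on $(0,1]$. Every randomized ex-p-merging function that dominates $\FB_K$ has the same rejection region as $\FB_K$ at each level $\alpha<1/K$. In particular, $\FB_K$ is admissible among homogeneous randomized ex-p-merging functions. If $f$ is also integer-valued on $(0,1]$, the same statements hold for $F_K$ among deterministic functions.
\end{theorem}

\section{R\"uger's combination rule}\label{sec:ruger}

Fix $k\in\{1,\dots,K\}$ and put $c=K/k$. The exchangeable R\"uger rule $F_{\mathrm{ER}}$ of GWR is $F_K$ for the calibrator $f(p)=c\,\ind\{p\le1/c\}$, $p>0$. For this family we can decide admissibility among all ex-p-merging functions, homogeneous or not.

\begin{theorem}\label{th:ruger}
The function $F_{\mathrm{ER}}$ is admissible if and only if $k$ divides $K$ or $k=2$. In every other case, it is strictly dominated by the ex-p-merging function
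\[
\bp\mapsto F_{\mathrm{ER}}(\bp)\wedge\Big(c\max_{i\in I}p_i\Big),
\]
where $I$ is any fixed set of $k-1$ indices such that the vector equal to $c$ on $I$ and to $0$ elsewhere lies outside $\cA_K$. Such sets exist.
\end{theorem}

In particular, for even $K$, the exchangeable version of ``twice the median'' is admissible. By Proposition~\ref{prop:ballot}, it has exactly the same power as the randomized R\"uger rule of GWR against exchangeable alternatives. This explains the close agreement between the two in their simulations.

\section{Hommel's combination rule}\label{sec:hommel}

Let $h_K=\sum_{j=1}^K1/j$. The exchangeable Hommel rule is $F_K$ for the calibrator
\[
f(p)=\frac{K\,\ind\{h_Kp\le1\}}{\lceil Kh_Kp\rceil}.
\]
GWR recommend it when the strength of the dependence is unknown.

\begin{proposition}\label{prop:hommel}
For this calibrator and every $K\ge3$, the function $F^{[1]}_K$ strictly dominates $F_K$.
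\end{proposition}

\section{The arithmetic, geometric and harmonic means}\label{sec:means}

The strongest exchangeable rules of GWR for these means are $F_K$ for the calibrators given, for $p>0$, by
\[
(2-2p)_+,\qquad(-\log p)_+,\qquad\frac{(1/p-1)_+}{T_K}\wedge K .
\]

\begin{proposition}\label{prop:means}
For these calibrators and every $K\ge3$, the function $F^{[1]}_K$ strictly dominates $F_K$. Moreover, $F^{[1]}_K\le F_K\wedge W$, where, respectively,
\begin{align*}
W(\bp)&=\frac{2p_1+4p_2}{3}\vee\frac{2p_1+p_2}{2},\\
W(\bp)&=\big(e\,p_1^{1/3}p_2^{2/3}\big)\vee\big(e^{2/3}p_1^{2/3}p_2^{1/3}\big),\\
W(\bp)&=\frac{3T_K+3}{1/p_1+2/p_2}\vee\frac{2T_K+3}{2/p_1+1/p_2}.
\end{align*}
The ballot rule $\FB_K$ is at most the corresponding entry of Table~\ref{tab:1}.
\end{proposition}

In particular, $F_K\wedge W$ and the entries of the table are valid p-values in closed form.

\begin{example}\label{ex:power}
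Take the arithmetic calibrator, $K=3$, and the alternative under which the p-values are independent and uniform on $(0,\alpha)$. The exact powers at level $\alpha$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & GWR & New\\ \hline
Deterministic & $11/16\approx0.688$ & $1241/1728\approx0.718$\\
Randomized, sequential & $79/96\approx0.823$ & $83/96\approx0.865$
\end{tabular}
\end{center}
The first row compares $F_3$ with $F_3^{[1]}$. The second compares the rule in Appendix B of GWR with $\FB_3$.
\end{example}

\section{Summary}\label{sec:summary}

The exchangeable Markov inequality can be strictly improved for every $K\ge3$, with no extra assumption and no randomization. For a stream of p-values and an admissible calibrator, the rule of GWR is admissible exactly when the calibrator is integer-valued. In practice, exchangeable ``twice the median'' can be kept as it is. The Hommel rule and the three mean rules can be replaced by $F_K^{[1]}$ at no cost, or by the ballot rule if randomization is acceptable.

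Two questions remain. We do not claim that $F^{[r]}_K$ is admissible, and for a continuous calibrator we do not know an explicit admissible deterministic rule that dominates $F_K$. Also, Theorem~\ref{th:ruger} shows that admissibility for fixed $K$ depends on arithmetic conditions, and we have not characterized it for all step calibrators.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof for Section~\ref{sec:setup}}

\begin{proof}[Proof of Lemma~\ref{lem:ballot}]
If $S_K\ge K$, every shift has $D_K\le0$, and both sides vanish. Otherwise, extend $\bx$ periodically and put
\[
d_j=\inf_{k\ge1}\sum_{i=j}^{j+k-1}(1-x_i).
\]
A full period contributes $K-S_K>0$, so the infimum is attained at some $k\le K$. Thus $(d_j)_+$ is the value of $M$ at the shift that starts at $j$. Separating the first summand gives the recursion of \citet{lindley1952},
\[
d_j=1-x_j+(d_{j+1}\wedge0).
\]
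Summing over a period, and using $d-(d\wedge0)=d_+$, gives $\sum_{j=1}^K(d_j)_+=K-S_K$. All shifts of $\bX$ have the same law, so \eqref{eq:M} follows.
\end{proof}

\subsection{Proofs for Section~\ref{sec:general}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Each $\widehat S_k$ is a maximum of linear forms with nonnegative coefficients, and each $L_k$ is continuous and decreasing in $\bx$. Hence $\cE=\cE^r_K$ is closed and increasing. By \eqref{eq:M}, it remains to prove that
\begin{equation}\label{eq:goal}
\Ev[M(\bX)]\le\pr(\bX\notin\cE).
\end{equation}
If $K\le r$, then $\cE=\cA_K$, and \eqref{eq:goal} follows from $M\le\ind\{\bx\notin\cA_K\}$. So let $K>r$.

\emph{Step 1: a decomposition.} Since $L_{r+1}\le(D_1)_+\le1$, there is a largest index $\kappa=\kappa(\bx)$ in $\{r+1,\dots,K\}$ with $L_\kappa\le1$. Put
\[
V_k=\{\bx:\ \kappa(\bx)=k,\ m_k>0\},\qquad r<k\le K.
\]
These sets are disjoint. Outside their union $M=0$, because $M\le(m_\kappa)_+$.

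A permutation of $x_{r+1},\dots,x_k$ does not change $D_1,\dots,D_r$ or $D_k,\dots,D_K$. It therefore does not change $m_\ell$ or $L_\ell$ for any $\ell\ge k$. So $V_k$ is invariant under such permutations. Fix $k$ and write $n=k-r$.

\emph{Step 2: an upper bound for $M$ on $V_k$.} We have
\[
M\le(m_k\wedge D_{r+1})_+=\big(m_k\wedge(D_r+1-x_{r+1})\big)_+ .
\]
By exchangeability and Step 1, all $n$ summands of $L_k(\bX)$ have the same expectation on $\{\bX\in V_k\}$. Since $L_k\le1$ on $V_k$,
\begin{equation}\label{eq:upper}
\Ev\big[M(\bX)\ind\{\bX\in V_k\}\big]\le\frac1n\Ev\big[L_k(\bX)\ind\{\bX\in V_k\}\big]\le\frac1n\pr(\bX\in V_k).
\end{equation}

\emph{Step 3: one rotation avoids $\cE$.} Let $\bx\in V_k$, and let $\mu$ be the average of the block $x_{r+1},\dots,x_k$. Rotate this block cyclically so that it starts just after an index at which the partial sums of $x_i-\mu$ are largest. In the resulting vector $\mathbf y\in V_k$, every running average of the block is at most $\mu$. Hence
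\[
S_\ell(\mathbf y)\le\widehat S_\ell(\mathbf y)\le S_r+(\ell-r)\mu,\qquad r<\ell\le k.
\]
The affine function $\ell\mapsto\ell-S_r-(\ell-r)\mu$ equals $D_r$ at $\ell=r$ and $D_k$ at $\ell=k$. Both values are positive because $m_k>0$, so the function is positive in between. Therefore $\widehat S_\ell(\mathbf y)<\ell$ and $D_\ell(\mathbf y)>0$ for $r<\ell\le k$.

The remaining deficits of $\mathbf y$ are at least $m_k>0$, so $\mathbf y\notin\cA_K$. For $\ell>k$ we have $L_\ell(\mathbf y)>1$, since $\kappa(\mathbf y)=k$. Thus $\mathbf y$ belongs to none of the sets in \eqref{eq:E}.

We have shown that at least one of the $n$ rotations of each $\bx\in V_k$ lies in $V_k\setminus\cE$. Every rotation of $\bX$ has the law of $\bX$, so
\begin{equation}\label{eq:lower}
\frac1n\pr(\bX\in V_k)\le\pr(\bX\in V_k\setminus\cE).
\end{equation}
Combining \eqref{eq:upper} with \eqref{eq:lower} and summing over $k$ proves \eqref{eq:goal}.
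\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:two}]
We may assume $\bx\notin\cA_K$, so that $D_1,D_2>0$. Then $\widehat S_3\ge x_1+2x_2\ge3$ and $L_3\le D_2+D_1=3-2x_1-x_2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:merge}]
Validity follows from \eqref{eq:region} and Theorem~\ref{th:main} applied to $\bX=f(\bP/\alpha)$. Domination follows from $\cE^r_K\supseteq\cA_K$. Appending a coordinate leaves each $\widehat S_k$ unchanged and can only decrease $m_k$ and $L_k$. The events $\{F^{[r]}_K(\bP_K)\le\alpha\}$ therefore increase with $K$, and their union has probability at most $\alpha$.

For strictness, it suffices to find a \emph{witness}: a point $\bx\in\cE^r_K\setminus\cA_K$ whose coordinates are values of $f$ on $(0,\infty)$. Indeed, we can then write $x_i=f(2p_i)$ with $p_i\in(0,1]$, and \eqref{eq:region} gives $F^{[r]}_K(\bp)\le1/2<F_K(\bp)$.

(a) The function $f$ takes every value in $[0,f(0+))$. For small $y>0$, the vector $(1-y,\,1+y/2,\,0,\dots,0)$ satisfies \eqref{eq:two} and has positive deficits, so it is a witness.

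(b) Choose values $b>1$ and $c\notin\mathbb Z$ of $f$ on $(0,1]$. If some non-integer value exceeds $1$, take $b=c$. Otherwise $c<1$ and $b$ is an integer. Put $\delta=b-1$. Appending a zero to a vector raises its last deficit by $1$, and appending $b$ lowers it by $\delta$.

Start with $\lfloor\delta\rfloor+1$ zeros. Append copies of $b$, possibly none, until the last deficit lies in $(\delta,2\delta]$, and let $r$ be the current length. Append one more $b$. All deficits so far are positive, and every further extension satisfies
\[
\widehat S_{r+2}\ge S_r+2b=r+2-D_r+2\delta\ge r+2 .
\]
We now extend the vector to a length $K_0\ge r+2$ with $D_{K_0}\in(0,1/2]$, by appending first entries below $1$ and then copies of $b$. Along such an extension the deficits rise and then fall, so they all stay positive. Since $c\notin\mathbb Z$, there are infinitely many $N\ge1$ with
\[
\theta_N:=\lceil Nc\rceil-Nc\in(0,1/2].
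\]
This follows from periodicity if $c$ is rational, and from equidistribution otherwise.

Suppose that $b=c$, and that $n$ copies of $c$ have been used. Take such an $N>n$, large enough that
\[
z:=\lceil Nc\rceil-(r+1)-(N-n)\ge0 .
\]
Append $z$ zeros and then $N-n$ copies of $c$. The length is $\lceil Nc\rceil$, and the last deficit is $\theta_N$.

Suppose instead that $c<1$, so that $\delta$ and $D_{r+1}$ are integers. Take any such $N$ and append $N$ copies of $c$. The last deficit becomes $J+\theta_N$ for an integer $J\ge0$. Append zeros until its integer part is a multiple of $\delta$, and then copies of $b$ until it equals $\theta_N$.

In both cases, pad the vector with zeros to any length $K\ge K_0$. Its deficits are positive and $L_{r+2}\le2m_{r+2}\le2D_{K_0}\le1$, so it is a witness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ballot}]
The event fails exactly when $1-U<\min_kD_k$. Given $\bX$, this has probability $M(\bX)$. Now apply \eqref{eq:M}.
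\end{proof}

For a possibly randomized ex-p-merging function $G$ and a fixed $\alpha\in(0,1)$, write
\[
\phi_G(\bp)=\pr(G(\bp,U)\le\alpha),\qquad\bar\phi_G(\bp)=\frac1{K!}\sum_\sigma\phi_G(p_{\sigma(1)},\dots,p_{\sigma(K)}),
\]
where the sum is over all permutations. Both functions are decreasing. Proposition~\ref{prop:ballot}, applied to a random ordering of $f(\bp/\alpha)$, gives
\begin{equation}\label{eq:phiB}
\bar\phi_{\FB_K}(\bp)=1\wedge\frac1K\sum_{i=1}^Kf(p_i/\alpha),\qquad\bp\in(0,1]^K.
\end{equation}
The next lemma is a symmetric form of the duality in \citet[Section 4]{vovk2022}. We include a direct proof.

\begin{lemma}\label{lem:dual}
There is a decreasing, left-continuous function $g:(0,1]\to[0,K]$ with $\int_0^1g\le\alpha$ such that $\bar\phi_G(\bp)\le\frac1K\sum_ig(p_i)$ for all $\bp\in(0,1]^K$.
\end{lemma}

\begin{proof}
A uniformly random reordering of any $\bP\in\mathcal U^K$ is exchangeable, so $\Ev[\bar\phi_G(\bP)]\le\alpha$. Let $\Gamma_n=\{1/n,\dots,n/n\}$. If $\mathbf Q$ has uniform marginals on $\Gamma_n$, subtracting $U/n$ from each coordinate gives a smaller vector in $\mathcal U^K$. Hence $\Ev[\bar\phi_G(\mathbf Q)]\le\alpha$.

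By linear programming duality, there are functions $h_1,\dots,h_K$ on $\Gamma_n$ whose means add up to at most $\alpha$ and which satisfy $\bar\phi_G(\bq)\le\sum_ih_i(q_i)$ on $\Gamma_n^K$. Put $g_n=\sum_ih_i$. Averaging over the permutations of $\bq$ gives
\begin{equation}\label{eq:grid}
\bar\phi_G(\bq)\le\frac1K\sum_{i=1}^Kg_n(q_i),\qquad\bq\in\Gamma_n^K .
\end{equation}
Taking $\bq$ constant shows that $g_n\ge0$. Since $\bar\phi_G$ is decreasing and at most $1$, we may replace $g_n(t)$ by $K\wedge\min_{t'\le t}g_n(t')$ without affecting \eqref{eq:grid}. Extend $g_n$ to $(0,1]$ by $g_n(t)=g_n(\lceil nt\rceil/n)$.

By Helly's selection theorem, a subsequence converges pointwise to a decreasing function $h:(0,1]\to[0,K]$, and $\int_0^1h\le\alpha$ by bounded convergence. Fix $\bp\in(0,1]^K$ and $\lambda\in(0,1)$. For large $n$ we have $\lceil n\lambda p_i\rceil/n\le p_i$ for all $i$, so $\bar\phi_G(\bp)\le\frac1K\sum_ig_n(\lambda p_i)$. Let $n\to\infty$ along the subsequence and then $\lambda\uparrow1$. The function $g(t)=h(t-)$ has the required properties.
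\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Take $g$ from Lemma~\ref{lem:dual}, with $g(0)=\infty$. The test has level $\alpha$ by Proposition~\ref{prop:ballot}. Let $\bP$ be exchangeable. The test always rejects when some $P_i=0$. Applying Proposition~\ref{prop:ballot} conditionally on the complementary event, which is permutation invariant, shows that its power is
\[
\Ev\Big[1\wedge\frac1K\sum_ig(P_i)\Big]\ge\Ev[\bar\phi_G(\bP)]=\Ev[\phi_G(\bP)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stream}]
(i) Let $P_1,P_2,\dots$ be independent and uniform. For $\alpha\in(0,1)$, the variables $X_i=f(P_i/\alpha)$ are iid with mean $\alpha$. By Proposition~\ref{prop:ballot} and the law of large numbers,
\begin{equation}\label{eq:exact}
\pr\big(\exists K:\FB_K(\bP_K,U)\le\alpha\big)=\lim_{K\to\infty}\Ev[\bar X_K\wedge1]=\alpha .
\end{equation}

Suppose that $(G_K)$ dominates $(\FB_K)$ and that $G_n(\bp,u)<\alpha<\FB_n(\bp,u)$ for some $n,\bp,u,\alpha$. Then $u$ and all the $p_i$ are positive, and all deficits of $f(\bp/\alpha)$ exceed $1-u$. By left-continuity of $f$, there is an $\varepsilon>0$ such that on the event
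\[
E=\{p_i-\varepsilon\le P_i\le p_i\text{ for all }i\le n,\ \ u-\varepsilon\le U\le u\}
\]
we have $D_k(\bX)>1-U$ for all $k\le n$. This event has positive probability, and $G_n(\bP_n,U)\le\alpha$ on it.

Let $E'$ be the event that $X_{n+1}+\dots+X_{n+k}<k$ for all $k\ge1$. It is independent of $E$, and $\pr(E')\ge1-\alpha$ by the exchangeable Markov inequality. On $E\cap E'$ every deficit exceeds $1-U$, so the ballot rule never rejects. By \eqref{eq:exact}, $(G_K)$ rejects with probability at least $\alpha+\pr(E)(1-\alpha)>\alpha$. So it is not a randomized sequential rule.

(ii) If $f$ is integer-valued, so are the deficits, and $\FB_K(\bp,u)=F_K(\bp)$ for $u>0$. If a sequential rule $(G_K)$ dominates $(F_K)$, then the randomized sequential rule $G_K(\bp)\ind\{u>0\}$ dominates $(\FB_K)$. Part (i) gives $G_K=F_K$ for all $K$.

If $f$ is not integer-valued, then $f(0+)>1$. Indeed, a left-continuous function with $f\le1$ on $(0,1]$ and integral $1$ equals $1$ on $(0,1]$. Theorem~\ref{th:merge}(b) now applies.
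\end{proof}

The results for fixed $K$ rest on the following lemma, which identifies the function $g$ of Lemma~\ref{lem:dual}.

\begin{lemma}\label{lem:rigid}
Let $f$ be an admissible calibrator that vanishes on $(s,\infty)$, where $s\in(0,1]$. Let $m\in\{1,\dots,K\}$ and $\alpha\in(0,1)$ satisfy $\alpha sK<m$. Suppose that a possibly randomized ex-p-merging function $G$ satisfies
\[
\bar\phi_G(\underbrace{p,\dots,p}_{m},1,\dots,1)\ge\frac mKf(p/\alpha),\qquad0<p\le\alpha s .
\]
Then $\bar\phi_G(\bp)\le1\wedge\frac1K\sum_if(p_i/\alpha)$ for all $\bp\in(0,1]^K$.
\end{lemma}

\begin{proof}
Take $g$ from Lemma~\ref{lem:dual} and put $\gamma=g(1)\ge0$. The assumption gives $g(p)\ge f(p/\alpha)-\gamma(K-m)/m$ on $(0,\alpha s]$, and $g\ge\gamma$ everywhere. Integrating,
\[
\alpha\ge\int_0^1g\ge\alpha-\alpha s\gamma\,\frac{K-m}{m}+(1-\alpha s)\gamma=\alpha+\gamma\Big(1-\frac{\alpha sK}{m}\Big).
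\]
Hence $\gamma=0$, and so $g\ge f(\cdot/\alpha)$ on $(0,1]$. The latter function has integral $\alpha$, so the two agree almost everywhere. Both are left-continuous, so they agree everywhere on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Let $G\le\FB_K$ and $\alpha<1/K$, so that $\phi_G\ge\phi_{\FB_K}$. By \eqref{eq:phiB} and $f\le K$, Lemma~\ref{lem:rigid} applies with $m=s=1$. It gives $\bar\phi_G\le\bar\phi_{\FB_K}$, and hence $\phi_G=\phi_{\FB_K}$, on $(0,1]^K$.

For each $\bp\in(0,1]^K$, the sets $\{u:G(\bp,u)\le\alpha\}\supseteq\{u:\FB_K(\bp,u)\le\alpha\}$ are thus intervals of equal length that contain $0$. The smaller one is closed by \eqref{eq:region}, so they coincide. If some $p_i=0$, both functions vanish. The rejection regions are therefore equal.

Suppose that $G$ is also homogeneous and that $G(\bp,u)<\FB_K(\bp,u)$. With $\gamma=1/K$,
\[
G(\gamma\bp,u)=\gamma G(\bp,u)<\gamma\FB_K(\bp,u)\le\FB_K(\gamma\bp,u).
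\]
Some level below $1/K$ then separates the two functions, a contradiction. For integer-valued $f$ and deterministic $G\le F_K$, apply these conclusions to $G(\bp)\ind\{u>0\}$.
\end{proof}

\subsection{Proof for Section~\ref{sec:ruger}}

\begin{proof}[Proof of Theorem~\ref{th:ruger}]
\emph{Admissibility.} Let $G\le F_{\mathrm{ER}}$ be an ex-p-merging function and let $\alpha\in(0,1)$. Call a coordinate of $\bp$ \emph{small} if it is at most $\alpha/c$, and let $\nu(\bp)$ count the small coordinates. The rule $F_{\mathrm{ER}}$ rejects whenever $\nu\ge k$. So Lemma~\ref{lem:rigid} applies with $m=k$ and $s=k/K$, and gives
\begin{equation}\label{eq:nu}
\bar\phi_G(\bp)\le1\wedge\frac{\nu(\bp)}{k},\qquad\bp\in(0,1]^K.
\end{equation}
If $k\mid K$, then $f$ is integer-valued, and by \eqref{eq:phiB} the right side equals $\bar\phi_{F_{\mathrm{ER}}}(\bp)$. The two rejection regions then agree at every level, so $G=F_{\mathrm{ER}}$.

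Now let $k=2$ and $K$ be odd, and suppose that $G(\bp)\le\alpha<F_{\mathrm{ER}}(\bp)$. Then $\bp\in(0,1]^K$ and $\nu(\bp)\le1$, while \eqref{eq:nu} excludes $\nu(\bp)=0$. A small coordinate at a position at most $K/2$ makes $F_{\mathrm{ER}}$ reject, so the small coordinate of $\bp$ has a position $i>K/2$.

Replace all other coordinates of $\bp$ by their minimum. This gives $\bq\le\bp$ with $\nu(\bq)=1$. The rule $G$ rejects every rearrangement of $\bq$ whose small coordinate is at position $i$ or at one of the first $(K-1)/2$ positions. Hence $\bar\phi_G(\bq)\ge(K+1)/(2K)>1/2$, contradicting \eqref{eq:nu}.

\emph{Inadmissibility.} Let $k\ge3$ and $k\nmid K$. There are $N=\binom K{k-1}$ vectors in $\{0,c\}^K$ with exactly $k-1$ nonzero entries. Let $a$ of them lie outside $\cA_K$. We claim that
\begin{equation}\label{eq:count}
a-N/k\ge1 .
\end{equation}
For each of these vectors, Lemma~\ref{lem:ballot} shows that the values of $M$ at its shifts add up to $c$. Since $M\le1$, at least $\lceil c\rceil$ of the $K$ shifts lie outside $\cA_K$. Thus $a\ge N\lceil c\rceil/K$, and
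\[
a-\frac Nk\ge\frac{N(\lceil c\rceil-c)}{K}=:\rho .
\]
If $k=K-1$, then $K\ge4$ and $\rho=(K-2)/2\ge1$. If $3\le k\le K-2$ and $K\ge7$, then $\lceil c\rceil-c\ge1/k$ gives
\[
\rho\ge\frac{N}{kK}=\frac{\binom{K+1}{k}}{K(K+1)}\ge\frac{\binom{K+1}{3}}{K(K+1)}=\frac{K-1}{6}\ge1 .
\]
Two cases remain. For $(K,k)=(6,4)$, we have $\rho=5/3$. For $(K,k)=(5,3)$, the vectors outside $\cA_5$ have supports $\{2,4\}$, $\{2,5\}$, $\{3,4\}$, $\{3,5\}$ and $\{4,5\}$, so $a-N/k=5-10/3\ge1$. This proves \eqref{eq:count}.

In particular $a\ge1$. Let $\mathbf z$ be any of these $a$ vectors, let $I$ be its support, and put $\mathcal C=\cA_K\cup\{\bx:\bx\ge\mathbf z\}$. Then $F_{\mathcal C}$ is the function in the statement. Vectors of $\{0,c\}^K$ with at least $k$ nonzero entries already lie in $\cA_K$, so $\mathbf z$ is the only new point of $\{0,c\}^K$.

Let $\bX=f(\bP/\alpha)$ with $\bP\in\mathcal U^K$ exchangeable, and condition on the number $j$ of nonzero entries of $\bX$. If $j\ne k-1$, the conditional probability of $\mathcal C$ is that of $\cA_K$, which is at most $\bar X_K$. If $j=k-1$, it is
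\[
1-\frac{a-1}{N}\le1-\frac1k=\bar X_K
\]
by \eqref{eq:count}. So $\pr(\bX\in\mathcal C)\le\Ev[X_1]=\alpha$, and $F_{\mathcal C}$ is valid. The domination is strict because $\mathbf z\in\mathcal C\setminus\cA_K$, as in the proof of Theorem~\ref{th:merge}.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:hommel} and~\ref{sec:means}}

\begin{proof}[Proof of Proposition~\ref{prop:hommel}]
The calibrator takes the values $0$, $1$ and $b=K/(K-1)$. Let $\bx=(0,b,\dots,b,1)$, with $K-2$ copies of $b$. Its deficits are $D_j=(K-j)/(K-1)$ for $j<K$ and $D_K=1/(K-1)$, so $\bx\notin\cA_K$. With $r=1$, we have $\widehat S_K\ge(K-1)b=K$ and $L_K\le(K-1)D_K=1$. So $\bx$ is a witness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:means}]
Strictness is Theorem~\ref{th:merge}(a). For the bounds, let $\bx=f(\bp/\alpha)$, and let $y_i$ equal $2-2p_i/\alpha$, $\log(\alpha/p_i)$ or $(\alpha/p_i-1)/T_K$, respectively. Then $x_i\ge y_i$ for all $i$, except in the harmonic case when some $x_i=K$. In that case $\bx\in\cA_K$, and all our rules reject.

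Solving the inequalities \eqref{eq:two} for $(y_1,y_2)$ gives $\alpha\ge W(\bp)$, so $F_K^{[1]}\le W$ by Corollary~\ref{co:two}. Solving $y_1+\dots+y_\ell\ge\ell-1+u=\ell v_\ell$ for $\alpha$ gives the three mean entries of Table~\ref{tab:1}. The R\"uger entry follows in the same way, since that rule needs at least $\lceil\ell v_\ell k/K\rceil$ of $p_1,\dots,p_\ell$ to be at most $\alpha k/K$.
\end{proof}

\begin{proof}[Calculations for Example~\ref{ex:power}]
The $X_i$ are independent and uniform on $(0,2)$, so $(D_1,D_2,D_3)$ has density $1/8$ on its support. Write $y=D_1$ and $s=D_2$. The complement of $\cA_3$ is given by
\[
0<y<1,\qquad0<s<1+y,\qquad(s-1)_+<D_3<s+1 .
\]
Integrating out $D_3$ and $s$ leaves $(3/2+2y)/8$. Its integral over $(0,1)$ is $5/16$, so $F_3$ has power $11/16$.

The randomized rule of GWR also rejects when $X_1\ge U$. It therefore fails to reject with probability $\int_0^1y(3/2+2y)\,\mathrm dy/8=17/96$. The ballot rule fails to reject with probability $\Ev[(D_3)_+]/3=13/96$.

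Outside $\cA_3$, we have $\widehat S_3\ge3$ exactly when $s\le y/2$. In that case $L_3=(m_3\wedge s)+m_3$ with $m_3=y\wedge D_3$, and this exceeds $1$ exactly when $m_3>1-s$. Hence
\[
\pr(\bX\in\cE^1_3\setminus\cA_3)=\frac18\left(\int_0^1\!\int_0^{y/2}(1+s)\,\mathrm ds\,\mathrm dy-\int_{2/3}^1\!\int_{1-y}^{y/2}2s\,\mathrm ds\,\mathrm dy\right)=\frac18\left(\frac7{24}-\frac5{108}\right)=\frac{53}{1728}.
\]
Adding $11/16$ gives $1241/1728$.
\end{proof}

\end{document}
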